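\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\wsN}{\widetilde{\mathcal{N}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\wrho}{\widetilde{\rho}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\GTOP}{\mathrm{G}/\mathrm{TOP}}
\newcommand{\Gsign}{\textup{G-sign}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\im}{\operatorname{im}}

\title[Structure sets of fake lens spaces]{A short calculation of the
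structure sets of fake lens spaces with fundamental group of order $2^K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Macko and Wegner on the simple
structure sets of fake lens spaces of dimension $\geq 5$ with fundamental
group of order $2^K$. The torsion subgroup is read off from a division with
remainder by a product of Chebyshev polynomials.
\end{abstract}

\maketitle


\section*{Introduction}


When a cyclic group $G$ of order $N$ acts freely on $S^{2d-1}$, the quotient
manifold $X$ is called a {\it fake lens space}. Linear actions give the
ordinary lens spaces. In dimensions $\geq 5$ these manifolds are classified in
two stages. Reidemeister torsion settles the simple homotopy type
\cite[chapter 14E]{Wall}. One then has to determine the {\it simple structure
set} $\sS^s(X)$. It consists of the simple homotopy equivalences from closed
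manifolds to $X$, up to homotopy and homeomorphism of the source, and it is an
abelian group by \cite[chapter 18]{Ranicki}. For $N=2$ and for odd $N$ the
second stage was carried out in \cite{LdM} and \cite{Wall}.

The case $N=2^K$ was solved by Macko and Wegner \cite{MW09}. Following Wall,
they use the $\rho$-invariant to turn the problem into an integrality question
in the representation ring of $G$. Most of their effort goes into answering
that question, by means of valuations on the cyclotomic factors of the ring,
three successively refined families of polynomials, and an induction on $K$.
The later calculations in \cite{MW11} and \cite{BMNR} build on this one, and we
know of no other proof.

In this paper we keep their reduction and answer the integrality question by a
single observation. The real part of the relevant ring is $\QQ[y]/\langle
D\rangle$, where $D\in\ZZ[y]$ has leading coefficient $\pm1$. The
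$\rho$-invariants in question are polynomials in $4/y$, and in the variable
$u=y/4$ one has
\[
D=2N\cdot\Psi \qquad\text{with}\qquad \Psi\in 1+u\,\ZZ[u].
\]
So $D$ is monic up to sign in one variable, and $2N$ times a unit power series
in the other. Comparing the two lattices spanned by the $y^{-i}$ and by the
$u^{-i}$ gives the cyclic summands of order $\gcd(N,4^i)$ at once.

The topological part also becomes shorter. The structure set is identified with
a structure group of $BG$, so only the standard lens space needs to be
calculated. The additivity of the $\rho$-invariant follows from one bordism
argument, valid for all fake lens spaces.


\section{Statement of results} \label{sec:results}


Throughout, $G=\ZZ_N\subset S^1$ with $N=2^K$ and $K\geq1$. Manifolds are
topological, compact and oriented. Let $\chi$ be the character given by the
inclusion $G\subset S^1$, and put
\[
R=\ZZ[\chi^{\pm1}]/\langle 1+\chi+\cdots+\chi^{N-1}\rangle,
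\qquad R^{\pm}=\{x\pm\bar x \mid x\in R\},
\]
where $\bar\chi=\chi^{-1}$. Thus $R$ is the complex representation ring modulo
the regular representation. An element of $\QQ R=\QQ\otimes R$ is determined by
its values at the $N$-th roots of unity $\zeta\neq1$. The subgroups $R^+$ and
$R^-$ are lattices in the eigenspaces $\QQ R^+$ and $\QQ R^-$ of conjugation,
which have dimensions $N/2$ and $N/2-1$.

For a fake lens space $X$ of dimension $2d-1\geq5$ let $\wsN(X)$ be the image of
the normal invariant $\eta\colon\sS^s(X)\ra\sN(X)$. We will see in section
\ref{sec:rho} that the reduced $\rho$-invariant gives homomorphisms
\[
\wrho\colon\sS^s(X)\lra\QQ R^{(-1)^d},\qquad
[\wrho]\colon\wsN(X)\lra\QQ R^{(-1)^d}/4R^{(-1)^d}.
\]
Set $\bar\Sigma=\im\wrho$ and $\bar T=\ker[\wrho]$.

\begin{thm}[{\cite[Theorem 1.2]{MW09}}] \label{main}
Let $X$ be any fake lens space of dimension $2d-1\geq5$ with fundamental group
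of order $N=2^K$, and let $c=\lfloor(d-1)/2\rfloor$. Then
\[
\sS^s(X)\cong\bar\Sigma\oplus\bar T,\qquad
\bar T\cong\bigoplus_{i=1}^c\ZZ_2\oplus\bigoplus_{i=1}^c\ZZ_{2^{\min\{K,2i\}}},
\]
and the projection to $\bar\Sigma$ is $\wrho$. The group $\bar\Sigma$ is free
abelian, of rank $N/2$ for even $d$ and of rank $N/2-1$ for odd $d$.
\end{thm}

In particular $\wrho$ and the $2c$ projections to the finite cyclic summands
form a complete and independent set of invariants for $\sS^s(X)$.

No statement from \cite{MW09} or its sequels is used in the proof. We quote the
general theory of surgery, the $L$-groups of $G$, and Wall's results on fake
complex projective spaces and joins, all of which are also inputs of
\cite{MW09}. Section \ref{sec:ses} collects what we need about the surgery exact
sequence, and section \ref{sec:rho} treats the $\rho$-invariant. Section
\ref{sec:calc} contains the proof of Theorem \ref{main}. The main new step is
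Theorem \ref{basis}, whose proof is independent of the topology.


\section{The surgery exact sequence} \label{sec:ses}


Let $\bL$ be the $1$-connective quadratic $L$-spectrum of $\ZZ$. Its zeroth
space is $\GTOP$. The group $\pi_i\bL$ is $\ZZ$ for $i=4,8,\ldots$, is $\ZZ_2$
for $i=2,6,\ldots$, and vanishes otherwise. For a connected complex $Y$ there is
an exact sequence of abelian groups, natural in $Y$,
\begin{equation} \label{alg-ses}
H_{n+1}(Y;\bL)\ra L^s_{n+1}(\pi_1Y)\xra{\partial}\bbS^s_{n+1}(Y)\ra
H_n(Y;\bL)\ra L^s_n(\pi_1Y).
\end{equation}
For a closed manifold $X$ of dimension $n\geq5$ it is isomorphic to the surgery
exact sequence
\begin{equation} \label{ses}
\sN_\partial(X\times I)\ra L^s_{n+1}(\pi_1X)\xra{\partial}\sS^s(X)\xra{\eta}
\sN(X)\xra{\theta}L^s_n(\pi_1X),
\end{equation}
see \cite[Theorem 18.5 and Appendix C]{Ranicki}. This defines the addition in
$\sS^s(X)$. On $\sN(X)=[X,\GTOP]=H^0(X;\bL)$ it gives the cohomological
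addition, so pullbacks of normal invariants are homomorphisms. Since $\bL$ is
$2$-locally a product of Eilenberg--Mac Lane spectra \cite{TW}, there is a
natural isomorphism
\begin{equation} \label{two-local}
\sN(X)_{(2)}\cong\bigoplus_{i\geq1}H^{4i}(X;\ZZ_{(2)})\oplus H^{4i-2}(X;\ZZ_2).
\end{equation}

\subsection{Fake lens spaces}

From now on $X$ is a fake lens space of dimension $2d-1\geq5$ with $\pi_1X=G$
and classifying map $\kappa\colon X\ra BG$. The Atiyah--Hirzebruch spectral
sequence shows that $\sN(X)$ is a finite $2$-group. We write $L^{2d-1}$ for the
standard lens space, the quotient of $S^{2d-1}\subset\CC^d$ by scalar
multiplication.

\begin{thm}[{\cite{HT}, \cite[chapters 13A, 14E]{Wall}}] \label{L-groups}
\
\begin{enumerate}
\item The $G$-signature $\Gsign\colon L^s_{2d}(G)\ra\QQ R^{(-1)^d}$ has image
$4R^{(-1)^d}$, and its kernel is the summand $L_{2d}(1)$.
\item For $c\geq1$ we have $L^s_{4c+1}(G)=0$ and $L^s_{4c+3}(G)=\ZZ_2$, and the
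map $\theta\colon\sN(L^{4c+3})\ra L^s_{4c+3}(G)$ is onto.
\end{enumerate}
\end{thm}

Note that $\partial$ vanishes on $L_{2d}(1)$, by naturality of \eqref{alg-ses}
for the inclusion of a point.

The next lemma removes the dependence on the action. Structure groups of
classifying spaces are also used by Davis and L\"uck \cite{DL}, in connection
with lens spaces of odd prime order.

\begin{lem} \label{BG}
The map $\kappa_*\colon\sS^s(X)=\bbS^s_{2d}(X)\ra\bbS^s_{2d}(BG)$ is an
isomorphism. In particular $\sS^s(X)\cong\sS^s(L^{2d-1})$.
\end{lem}

\begin{proof}
The homotopy fibre of $\kappa$ is $S^{2d-1}$, so $H_j(BG,X;\ZZ)=0$ for $j<2d$.
As $\pi_i\bL=0$ for $i<2$, we get $H_j(BG,X;\bL)=0$ for $j\leq2d+1$. Hence
$\kappa$ induces isomorphisms on $H_{2d}(-;\bL)$ and $H_{2d-1}(-;\bL)$. Apply
the five lemma to \eqref{alg-ses}.
\end{proof}

We also need a description of $\partial$ by normal maps whose target need not be
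a cylinder. Here $k\cdot X$ denotes the disjoint union of $k$ copies of $X$.

\begin{lem} \label{boundary}
Let $h\colon M\ra X$ represent $a\in\sS^s(X)$. Let $V$ be a manifold over $BG$
with boundary $k\cdot(X,\kappa)$, and let $F\colon W\ra V$ be a degree one
normal map which restricts to $k\cdot h$ on the boundary. If $z\in L^s_{2d}(G)$
is the image of the surgery obstruction of $F$, then $\partial z=ka$.
\end{lem}

\begin{proof}
By Lemma \ref{BG} we may work in $\bbS^s_{2d}(BG)$. We recall the definitions
from \cite[chapters 17, 18]{Ranicki}, using a simplicial model of $BG$. The
group $\bbS^s_{2d}(BG)$ is the cobordism group, under direct sum, of
$1$-connective $(2d-1)$-dimensional quadratic complexes over $BG$ which are
locally Poincar\'e and whose assembly is contractible with zero torsion. The
class $\kappa_*a$ is represented by the quadratic kernel $C$ of $h$, formed by
transversality over the dual cells of $BG$. An element of $L^s_{2d}(G)$ is
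represented by a $2d$-dimensional quadratic complex over $BG$ with simple
Poincar\'e assembly, and $\partial$ sends it to its algebraic boundary.

Form the quadratic kernel of $F$ over the dual cells, extending the choices made
for $h$. It is a locally Poincar\'e pair $C^{\oplus k}\ra E$. The assembly of
$C^{\oplus k}$ is contractible with zero torsion, so the algebraic Thom complex
$E/C^{\oplus k}$ has simple Poincar\'e assembly, and this assembly is the
surgery obstruction $z$. The algebraic boundary of the Thom complex of a
Poincar\'e pair is homotopy equivalent to the boundary of the pair
\cite[chapter 1]{Ranicki}. Thus $\partial z=[C^{\oplus k}]=k\cdot\kappa_*a$.
\end{proof}

\subsection{Complex projective spaces}

The splitting invariant $\bs_{2i}$ is the homomorphism
$\sN(\CC P^m)\ra\sN(\CC P^i)\ra L_{2i}(1)$ given by restriction followed by the
surgery obstruction. By \cite[chapter 14C]{Wall}, in its topological form, the
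invariants $\bs_2,\ldots,\bs_{2m}$ identify $\sN(\CC P^m)$ with
$\bigoplus_{i=1}^mL_{2i}(1)$. For $m\geq3$ the structure set is the subgroup on
which $\bs_{2m}$ vanishes. So for $c\geq1$ we have
\begin{equation} \label{Gamma}
\Gamma:=\sS^s(\CC P^{2c+1})\cong\sN(\CC P^{2c})\cong\ZZ^c\oplus\ZZ_2^c,
\end{equation}
with coordinates $\bs_{4i}\in\ZZ$ and $\bs_{4i-2}\in\ZZ_2$ for $1\leq i\leq c$.
Pulling back along the circle bundle $p\colon L^{4c+3}\ra\CC P^{2c+1}$ sends
$b\in\Gamma$ to an element $p^!b\in\sS^s(L^{4c+3})$ with
$\eta(p^!b)=p^*\eta(b)$.

\begin{lem} \label{normal}
The map $p^*\eta$ and the restriction to $L^{4c+1}\subset L^{4c+3}$ induce
isomorphisms
\[
\Gamma/N\Gamma\xra{\ \cong\ }\wsN(L^{4c+3})\xra{\ \res\ }
\wsN(L^{4c+1})=\sN(L^{4c+1}).
\]
\end{lem}

\begin{proof}
By \eqref{two-local} we have $\sN(L^{4c+1})\cong\ZZ_N^c\oplus\ZZ_2^c$ and
$\sN(L^{4c+3})\cong\ZZ_N^c\oplus\ZZ_2^{c+1}$. These groups are killed by $N$, so
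the first map is defined. Theorem \ref{L-groups}(2) gives the equality on the
right and shows that all three groups have order $(2N)^c$. The composite is
induced by $p^*\colon\sN(\CC P^{2c})\ra\sN(L^{4c+1})$. This map is onto by
\eqref{two-local}, since the Gysin sequence shows that $p^*$ is onto on even
cohomology with any coefficients. Hence both maps are bijective.
\end{proof}


\section{The $\rho$-invariant} \label{sec:rho}


\subsection{Definitions}

Let $M$ be a closed $(2d-1)$-manifold over $BG$. Some multiple $k\cdot M$ bounds
a manifold $V$ over $BG$. With $\widetilde V$ the induced $G$-covering, the
element
\[
\rho(M)=\tfrac1k\,\Gsign(\widetilde V)\in\QQ R^{(-1)^d}
\]
is independent of the choices \cite[section 7]{AS}, \cite[chapter 14B]{Wall}.
For $a\in\sS^s(X)$ represented by $M\ra X$ one sets $\wrho(a)=\rho(M)-\rho(X)$.
By \cite[Theorem 2.3]{Petrie},
\begin{equation} \label{rho-partial}
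\wrho(\partial z)=\Gsign(z)\qquad\text{for } z\in L^s_{2d}(G).
\end{equation}

\subsection{Properties}

The following proposition was proved for fake lens spaces in \cite{MW09}, by a
sequence of special cases, and for all manifolds by Crowley and Macko
\cite[Theorem 1.1]{CM}. We give a direct argument. The idea of obtaining
additivity from a description of the sum by disjoint unions appears in
\cite{WXY}.

\begin{prop} \label{additive}
The function $\wrho\colon\sS^s(X)\ra\QQ R^{(-1)^d}$ is a homomorphism.
\end{prop}

\begin{proof}
By \eqref{rho-partial} the homomorphism $\Gsign$ factors through $\im\partial$.
Its target is divisible, so there is a homomorphism
$\sigma\colon\sS^s(X)\ra\QQ R^{(-1)^d}$ with $\sigma\circ\partial=\Gsign$. We
show that $\wrho=\sigma$.

Let $h\colon M\ra X$ represent $a$. The group
$\Omega^{\mathrm{STOP}}_{2d-1}(BG\times\GTOP)$ is torsion, because
$\Omega^{\mathrm{STOP}}_*\otimes\QQ$ and $H_*(BG\times\GTOP;\QQ)$ are
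concentrated in even degrees. So for some $k\geq1$ the union of $k$ copies of
the map $(\kappa,\eta(a))\colon X\ra BG\times\GTOP$ extends over a manifold $V$
with $\partial V=k\cdot X$. By transversality the map $V\ra\GTOP$ gives a degree
one normal map $F\colon W\ra V$ which restricts to $k\cdot h$ on the boundary.
Let $z\in L^s_{2d}(G)$ be as in Lemma \ref{boundary}. The real intersection form
of $\widetilde W$ is the orthogonal sum of that of $\widetilde V$ and the kernel
form of $F$. Therefore
\[
k\,\wrho(a)=\Gsign(\widetilde W)-\Gsign(\widetilde V)=\Gsign(z)
=\sigma(\partial z)=k\,\sigma(a). \qedhere
\]
\end{proof}

By Theorem \ref{L-groups}(1) and \eqref{rho-partial}, the homomorphism $\wrho$
maps $\ker\eta=\im\partial$ isomorphically onto $4R^{(-1)^d}$. In particular it
induces the homomorphism $[\wrho]$ of section \ref{sec:results}.

We will use two formulas of Wall. Put $f=(1+\chi)/(1-\chi)\in\QQ R^-$.

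\begin{thm}[{\cite[Theorems 14C.4, 14E.8 and chapter 14A]{Wall}}] \label{wall}
Let $c\geq1$.
\begin{enumerate}
\item For $b\in\Gamma$ we have
\[
\wrho(p^!b)=8\sum_{i=1}^c\bs_{4i}(b)\,(f^2-1)\,f^{2(c-i)}.
\]
\item The join with the standard action of $G$ on $S^1$ defines a map of sets
$\Sigma\colon\sS^s(L^{4c+1})\ra\sS^s(L^{4c+3})$ such that
\[
\res\eta(\Sigma a)=\eta(a)\qquad\text{and}\qquad\wrho(\Sigma a)=f\cdot\wrho(a).
\]
\end{enumerate}
\end{thm}


\section{Calculations} \label{sec:calc}


Theorem \ref{main} is the combination of Theorems \ref{split} and \ref{torsion}
below. The first of these is the splitting argument of \cite{MW09}.

\begin{thm} \label{split}
The group $\bar\Sigma$ is free abelian of rank $\dim\QQ R^{(-1)^d}$, and
$\sS^s(X)\cong\bar\Sigma\oplus\bar T$ with first projection $\wrho$. Up to
isomorphism $\bar T$ depends only on $N$ and $d$.
\end{thm}

\begin{proof}
Since $\wrho$ maps $\ker\eta$ isomorphically onto $4R^{(-1)^d}$, the map $\eta$
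restricts to an isomorphism $\ker\wrho\ra\bar T$. Since $\sN(X)$ is finite,
$\bar\Sigma$ contains the lattice $4R^{(-1)^d}$ with finite index. So it is free
of the stated rank, and the surjection $\wrho\colon\sS^s(X)\ra\bar\Sigma$
splits. The finite group $\bar T$ is therefore isomorphic to the torsion
subgroup of $\sS^s(X)$, and the last claim follows from Lemma \ref{BG}.
\end{proof}

\begin{thm} \label{torsion}
For $X=L^{4c+1}$ and for $X=L^{4c+3}$, where $c\geq1$, we have
\[
\bar T\cong\bigoplus_{i=1}^c\ZZ_2\oplus\bigoplus_{i=1}^c\ZZ_{2^{\min\{K,2i\}}}.
\]
\end{thm}

To prove this we change variables. Put
\[
y=2-\chi-\chi^{-1},\qquad u=y/4.
\]
The values of $y$ at the $N$-th roots of unity $\zeta\neq1$ are $N/2$ distinct
nonzero numbers. So every element of $\QQ[y^{\pm1}]=\QQ[u^{\pm1}]$ represents an
element of $\QQ R^+$. Direct calculation gives
\begin{equation} \label{identities}
f^2=1-u^{-1},\qquad f\cdot(\chi^{-1}-\chi)=4-y.
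\end{equation}
The symmetric elements of $\ZZ[\chi^{\pm1}]$ form the ring $\ZZ[y]$. Such an
element has the form $x+\bar x$ if and only if its value at $\chi=1$, that is at
$y=0$, is even. The elements $x-\bar x$ are the multiples of $\chi^{-1}-\chi$ by
symmetric elements. Hence
\begin{equation} \label{lattices}
\begin{split}
R^+&\text{ is the image of }\{H\in\ZZ[y]\mid H(0)\text{ is even}\},\\
R^-&\text{ is the image of }(\chi^{-1}-\chi)\,\ZZ[y].
\end{split}
\end{equation}
Let $\sP\subset\QQ[u^{\pm1}]$ be the free abelian group with basis
$u^{-1},\ldots,u^{-c}$. We need two algebraic statements, which are proved in
the subsections below.

\begin{thm} \label{basis}
The group $\sP$ has a basis $P_1,\ldots,P_c$ such that, for integers $a_i$,
\[
2\sum_{i=1}^ca_iP_i\ \text{ represents an element of }R^+
\quad\Longleftrightarrow\quad N\mid 4^ia_i\ \text{ for all }i.
\]
\end{thm}

\begin{lem} \label{divide-f}
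An element $w\in\QQ R^-$ lies in $R^-$ if and only if $fw\in R^+$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{torsion}]
Consider $L^{4c+3}$ first. For $b\in\Gamma$, Theorem \ref{wall}(1) and
\eqref{identities} give $\wrho(p^!b)=8P(b)$, where
\[
P(b)=-\sum_{i=1}^c\bs_{4i}(b)\,u^{-1}(1-u^{-1})^{c-i}.
\]
The elements $u^{-1}(1-u^{-1})^{c-i}$ form a basis of $\sP$. By \eqref{Gamma}
and Lemma \ref{normal}, the map $P$ and the invariants $\bs_{4i-2}$ therefore
identify
\[
\wsN(L^{4c+3})\cong\sP/N\sP\oplus\ZZ_2^c.
\]
Under this identification $[\wrho]$ vanishes on $\ZZ_2^c$ and sends the class of
$P\in\sP$ to $8P$ modulo $4R^+$. By Theorem \ref{basis} its kernel is
\[
\bigoplus_{i=1}^c\{a_i\in\ZZ_N\mid 4^ia_i=0\}\oplus\ZZ_2^c,
\]
and the $i$-th summand is cyclic of order $\gcd(N,4^i)=2^{\min\{K,2i\}}$.

Now let $t\in\wsN(L^{4c+3})$, and choose $a\in\sS^s(L^{4c+1})$ with
$\eta(a)=\res t$. Then $\eta(\Sigma a)=t$ by Theorem \ref{wall}(2), because
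$\res$ is injective. Using Lemma \ref{divide-f} we find
\[
[\wrho](t)=0\iff f\,\wrho(a)\in4R^+\iff\wrho(a)\in4R^-\iff[\wrho](\res t)=0.
\]
So the isomorphism $\res$ identifies the groups $\bar T$ of $L^{4c+3}$ and
$L^{4c+1}$.
\end{proof}

\subsection{Division by $D$}

\begin{proof}[Proof of Theorem \ref{basis}]
Define
\[
D=(2+\chi+\chi^{-1})\prod_{j=0}^{K-2}\bigl(\chi^{2^j}+\chi^{-2^j}\bigr)\in\ZZ[y].
\]
As a polynomial in $y$ it has degree $N/2$ and leading coefficient $\pm1$. It
vanishes at every $N$-th root of unity $\zeta\neq1$, so it represents $0$ in
$\QQ R$.

The first factor of $D$ is $4(1-u)$. Write $\chi^{2^j}+\chi^{-2^j}=2C_j$. Then
$C_0=1-2u$ and $C_{j+1}=2C_j^2-1$, so every $C_j$ lies in $1+u\,\ZZ[u]$. Hence
\[
D=2N\Psi,\qquad\Psi=(1-u)\,C_0\cdots C_{K-2}\in1+u\,\ZZ[u].
\]
Let $P_i$ be the principal part of $u^{-i}\Psi$, that is, the sum of its terms
of negative degree. The matrix expressing $P_1,\ldots,P_c$ in terms of
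$u^{-1},\ldots,u^{-c}$ is integral and unitriangular, so the $P_i$ form a basis
of $\sP$.

Given integers $a_i$, put
\[
P=\sum_{i=1}^ca_iP_i,\qquad B=\sum_{i=1}^c\frac{4^ia_i}{N}\,y^{-i}.
\]
We have to show that $2P$ represents an element of $R^+$ if and only if $B$ has
integral coefficients in $y$. Now $DB=2\Psi\sum_ia_iu^{-i}$ has principal part
$2P$. So we can write
\begin{equation} \label{division}
2P=DB+H\qquad\text{with}\qquad H\in2\,\ZZ[u],\quad\deg H<N/2.
\end{equation}
In particular $H(0)$ is even, and $H$ and $2P$ represent the same element of
$\QQ R^+$.

Suppose that $B\in\ZZ[y^{-1}]$. As $-H$ is the polynomial part of $DB$, we get
$H\in\ZZ[y]$. By \eqref{lattices} it represents an element of $R^+$.

Conversely, suppose that $2P$ represents an element of $R^+$. This element has a
representative in $\ZZ[y]$, and after division by $D$ it has one of degree
$<N/2$. That representative agrees with $H$ at $N/2$ points, so $H\in\ZZ[y]$.
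Also $P\in\ZZ[y^{-1}]$, because $u^{-1}=4y^{-1}$. Now \eqref{division} gives
$DB\in\ZZ[y^{\pm1}]$. Since $D\in\ZZ[y]$ has leading coefficient $\pm1$, Gauss's
lemma shows that $B\in\ZZ[y^{-1}]$.
\end{proof}

The $C_j$ are Chebyshev polynomials in $1-2u$. Up to signs and powers of $u$
they occur in \cite{MW09} as the auxiliary polynomials $p_{j+1}(f^2)$.

\begin{expl}
For $N=8$ we have $D=y^4-10y^3+34y^2-44y+16$ and $\Psi=1-11u+\cdots$. Thus
$P_1=u^{-1}$ and $P_2=u^{-2}-11u^{-1}$. For $c=2$ the kernel of $[\wrho]$ on
$\sP/8\sP$ is generated by $2P_1$ and $P_2$, and it is $\ZZ_4\oplus\ZZ_8$. For
$P=P_2$, equation \eqref{division} reads $2P_2=D\cdot2y^{-2}-2y^2+20y-68$.
\end{expl}

\subsection{Division by $f$}

The following is a short form of the argument by which \cite{MW09} passes from
even to odd $d$.

\begin{proof}[Proof of Lemma \ref{divide-f}]
If $w=(\chi^{-1}-\chi)H(y)$ with $H\in\ZZ[y]$, then $fw=(4-y)H(y)\in R^+$ by
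\eqref{identities} and \eqref{lattices}.

Conversely, let $fw=H(y)$ in $\QQ R$ with $H\in\ZZ[y]$. At $\zeta=-1$ we have
$f=0$ and $y=4$. So $H(4)=0$, and $H=(4-y)H_1$ with $H_1\in\ZZ[y]$. By
\eqref{identities} the element $w-(\chi^{-1}-\chi)H_1(y)$ is annihilated by $f$,
so it vanishes at all $\zeta\neq\pm1$. It also vanishes at $\zeta=-1$, as it
lies in $\QQ R^-$. Hence $w=(\chi^{-1}-\chi)H_1(y)\in R^-$.
\end{proof}

\small
\begin{thebibliography}{BMNR18}

\bibitem[AS68]{AS}
M.~F. Atiyah and I.~M. Singer.
\newblock The index of elliptic operators. III.
\newblock {\em Ann. of Math. (2)}, 87:546--604, 1968.

\bibitem[BMNR18]{BMNR}
L.~Balko, T.~Macko, M.~Niepel, and T.~Rusin.
\newblock Higher simple structure sets of lens spaces with the fundamental
group of order $2^K$.
\newblock arXiv:1808.05373, 2018.

\bibitem[CM11]{CM}
D.~Crowley and T.~Macko.
\newblock The additivity of the $\rho$-invariant and periodicity in topological
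surgery.
\newblock {\em Algebr. Geom. Topol.}, 11:1915--1959, 2011.

\bibitem[DL21]{DL}
J.~F. Davis and W.~L\"uck.
\newblock Manifolds homotopy equivalent to certain torus bundles over lens
spaces.
\newblock {\em Comm. Pure Appl. Math.}, 74, 2021. arXiv:1907.03345.

\bibitem[HT00]{HT}
I.~Hambleton and L.~R. Taylor.
\newblock A guide to the calculation of the surgery obstruction groups for
finite groups.
\newblock In {\em Surveys on surgery theory, Vol. 1}, Ann. of Math. Stud. 145,
pages 225--274. Princeton Univ. Press, 2000.

\bibitem[LdM71]{LdM}
S.~L\'opez de Medrano.
\newblock {\em Involutions on manifolds}.
\newblock Springer, 1971.

\bibitem[MW09]{MW09}
T.~Macko and C.~Wegner.
\newblock On fake lens spaces with fundamental group of order a power of $2$.
\newblock {\em Algebr. Geom. Topol.}, 9:1837--1883, 2009. arXiv:0805.0965.

\bibitem[MW11]{MW11}
T.~Macko and C.~Wegner.
\newblock On the classification of fake lens spaces.
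\newblock {\em Forum Math.}, 23, 2011. arXiv:0810.1196.

\bibitem[Pet70]{Petrie}
T.~Petrie.
\newblock The Atiyah--Singer invariant, the Wall groups $L_n(\pi,1)$, and the
function $(te^x+1)/(te^x-1)$.
\newblock {\em Ann. of Math. (2)}, 92:174--187, 1970.

\bibitem[Ran92]{Ranicki}
A.~A. Ranicki.
\newblock {\em Algebraic $L$-theory and topological manifolds}.
\newblock Cambridge Tracts in Math. 102. Cambridge Univ. Press, 1992.

\bibitem[TW79]{TW}
L.~Taylor and B.~Williams.
\newblock Surgery spaces: formulae and structure.
\newblock In {\em Algebraic topology, Waterloo, 1978}, Lecture Notes in Math.
741, pages 170--195. Springer, 1979.

\bibitem[Wal99]{Wall}
C.~T.~C. Wall.
\newblock {\em Surgery on compact manifolds}.
\newblock Math. Surveys Monogr. 69. Amer. Math. Soc., second edition, 1999.

\bibitem[WXY21]{WXY}
S.~Weinberger, Z.~Xie, and G.~Yu.
\newblock Additivity of higher rho invariants and nonrigidity of topological
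manifolds.
\newblock {\em Comm. Pure Appl. Math.}, 74, 2021. arXiv:1608.03661.

\end{thebibliography}

\end{document}
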